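\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\bs}{\mathbf s}
\newcommand{\bd}{\mathbf d}
\newcommand{\bP}{\boldsymbol\Psi}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The cubic Szeg\H{o} equation: a short proof]
{A short proof of the G\'erard--Grellier theorems\\
on the cubic Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard and Grellier built a nonlinear Fourier transform for the cubic
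Szeg\H{o} equation on the circle. They deduced that all $H^{1/2}$ solutions
are almost periodic, and that generic smooth solutions are recurrent and grow
faster than any power of time in $H^s$, $s>\frac12$, along a sequence of times.
We give short, self-contained proofs of these results. The transform comes from
one realization theorem for Hankel operators, applied once to the whole space
and once to each eigenspace. The growth comes from the fast decay of the
singular values of positive Hankel operators, and the proof yields every rate
of the form $\exp(t^{o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}

The conservation laws of a Hamiltonian equation on a compact domain often
control one Sobolev norm and leave the higher ones free. Whether these higher
norms really grow, and how fast, is usually hard to decide. A rare case where
generic solutions are understood is the cubic Szeg\H{o} equation
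\begin{equation}\label{szego}
i\partial_tu=\Pi(|u|^2u),
\end{equation}
where $\Pi$ is the orthogonal projector from $L^2(\mathbb S^1)$ onto the Hardy
space $L^2_+$. It is the resonant model of the half-wave equation; see
\cite{Ch} for recent progress on the latter.

We view elements of $L^2_+$ as holomorphic functions on the unit disc $\D$. The
inner product $(f|g)$ is linear in $f$. We write $H^s_+=H^s\cap L^2_+$, with
$\|u\|_{H^s}^2=\sum(n+1)^{2s}|\hat u(n)|^2$, and $C^\infty_+=C^\infty\cap L^2_+$.
The only result on \eqref{szego} that we quote is global wellposedness
\cite{GG1}: \emph{the equation defines a group of continuous maps $Z(t)$ on
$H^{1/2}_+$, and $t\mapsto Z(t)u_0$ belongs to $C(\R,H^s_+)$ if $u_0\in H^s_+$,
$s\ge\frac12$.} For $s>\frac12$, \eqref{szego} is a polynomial ordinary
differential equation in $H^s_+$. Hence $Z(t)$ is also continuous on $H^s_+$
and on $C^\infty_+$.

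Our purpose is to reprove the two main theorems of the monograph \cite{GG}.
The first one is the case $\phi(t)=t$ of the following statement.

\begin{theorem}\label{dyn}
\begin{enumerate}
\item For each $u_0\in H^{1/2}_+$, the function $t\mapsto Z(t)u_0$ is almost
periodic with values in $H^{1/2}_+$.
\item Let $\phi:[1,\infty)\to[1,\infty)$ satisfy
$\log\phi(t)=O(t^\varepsilon)$ for all $\varepsilon>0$. Consider the data
$u_0\in C^\infty_+$ which admit sequences
$\overline t_n,\underline t_n\to+\infty$ such that
\[
\frac{\|Z(\overline t_n)u_0\|_{H^s}}{\phi(\overline t_n)^M}\to\infty
\quad\text{for all }s>\tfrac12,\ M\ge0,
\qquad Z(\underline t_n)u_0\to u_0\ \text{ in }C^\infty_+ .
\]
These data form a dense $G_\delta$ subset of $C^\infty_+$.
\end{enumerate}
\end{theorem}

The second theorem needs some notation. Let $\mathcal B_d$ be the set of
Blaschke products of degree $d\ge0$, topologized by their zeros and unimodular
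factor. By Hurwitz's theorem, this is the topology of locally uniform
convergence in $\D$. For a sequence $\bd=(d_r)$ of nonnegative integers, of
length $1\le n\le\infty$, let $\mathcal S_\bd$ be the set of pairs
$(\bs,\bP)=((s_r),(\Psi_r))$ of sequences of length $n$ with
\[
s_1>s_2>\dots>0,\qquad \sum_r(d_r+1)s_r^2<\infty,\qquad
\Psi_r\in\mathcal B_{d_r}.
\]
Convergence in $\mathcal S_\bd$ means convergence of $\bs$ in this weighted
$\ell^2$ norm and of each $\Psi_r$. Let $\mathcal S$ be the union of all the
$\mathcal S_\bd$. We put $s_r=0$ and $\Psi_r=1$ for $r>n$, and we write
$\rho_j=s_{2j-1}$, $\sigma_k=s_{2k}$. If $n=2q$ or $n=2q-1$, we set
\[
\mathscr C(z)=\left(
\frac{\rho_j-\sigma_kz\Psi_{2j-1}(z)\Psi_{2k}(z)}{\rho_j^2-\sigma_k^2}
\right)_{1\le j,k\le q}.
\]
Finally, $\one=(1,\dots,1)$ and $\langle X,Y\rangle=\sum X_kY_k$.

\begin{theorem}\label{FT}
There is a bijection $(\bs,\bP)\mapsto u(\bs,\bP)$ from $\mathcal S$ onto
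$H^{1/2}_+\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item If $n<\infty$, then $\mathscr C(z)$ is invertible for $|z|\le1$, and
\begin{equation}\label{formula}
u(\bs,\bP)(z)=\big\langle\mathscr C(z)^{-1}(\Psi_{2j-1}(z))_{1\le j\le q},
\one\big\rangle .
\end{equation}
\item If $n=\infty$, then $u((s_r)_{r\le2q},(\Psi_r)_{r\le2q})\to u(\bs,\bP)$
in $H^{1/2}_+$ as $q\to\infty$.
\item The bijection maps each $\mathcal S_\bd$ homeomorphically onto its image.
\item $Z(t)u(\bs,\bP)=u\big(\bs,(e^{i(-1)^rs_r^2t}\Psi_r)_r\big)$ for all
$t\in\R$.
\end{enumerate}
\end{theorem}

Let us explain what is simpler here, and what is borrowed. The proof of
Theorem \ref{FT} in \cite{GG} builds on the case of simple singular values
\cite{GG2}. It uses the Adamyan--Arov--Krein theorem, an open--closed argument,
and an induction on multiplicities. The closest later work is that of Liang and
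Treil \cite{LT1,LT2}; see also \cite{GPT}. Following an approach that
originates in \cite{MPT}, they recover a Hankel operator from a contraction
whose powers tend to zero. They encode multiplicities by finitely supported
measures, and pass to Blaschke products by Clark theory. Our Proposition
\ref{real} is an antilinear form of their realization theorem, with a direct
proof of stability. We then observe that each eigenspace carries a structure to
which \emph{the same proposition applies}, and that the resulting symbol is the
Blaschke product. Bijectivity and the evolution law follow at once. The Lax
pairs are those of \cite{GG1,GG3}. The relations in Lemma \ref{schmidt} and the
linear system leading to \eqref{formula} come from \cite{GG}; see \cite{GP} for
another approach to Schmidt subspaces.

The larger simplification concerns Theorem \ref{dyn}(2). The only previous
proof that we know is Chapter 6 of \cite{GG}. It collapses a cluster of
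singular values, computes the Laplacian of the moduli of the zeros of a
limiting determinant, and extracts high order cancellations from inverses of
Cauchy matrices. We keep from it the Baire argument and the idea of appending
small singular values. The special role of the configuration $\bP=\one$ also
appears there and in \cite{GG4}. The computations are replaced by two short
estimates. First, $N$ close pairs of singular values of size $N^{-a}$, with
phases at the $N$-th roots of unity, barely change the datum, by diagonal
dominance. A tiny adjustment of $\bs$ then makes all the phases equal to $1$ at
a time polynomial in $N$. Second, at that time the Hankel operator is positive,
so its $N$-th singular value is at most $Ce^{-c\sqrt N}$ times the $H^s$ norm,
which is therefore huge. Decay of this kind is classical, see \cite{BT}, and
our proof of it uses geometric nodes in the manner of Newman \cite{N}. We have
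not found this mechanism, or the rates in Theorem \ref{dyn}(2), in the
literature on \eqref{szego}.

Section \ref{sec2} contains the realization theorem and the Lax pairs. Section
\ref{sec3} splits a Hankel operator along its eigenspaces. Section \ref{sec4}
proves Theorem \ref{FT} up to the evolution law, which is established in
Section \ref{sec5} together with almost periodicity. Section \ref{sec6} proves
Theorem \ref{dyn}(2).

\section{Hankel operators, triples and Lax pairs}\label{sec2}

In this section we characterize the pairs of operators attached to a symbol,
up to unitary equivalence, and we compute their evolution.

\subsection{The operators $H_u$ and $K_u$}
An antilinear operator $H$ is \emph{symmetric} if $(Hf|g)=(Hg|f)$. In that case
$(H^2f|f)=\|Hf\|^2$, and the closure of the range of $H$ is $(\ker H)^\perp$.
Let $S$ be multiplication by $z$. For $u\in H^{1/2}_+$, set
\[
H_uf=\Pi(u\bar f),\qquad K_u=S^*H_u=H_uS .
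\]
These operators on $L^2_+$ are symmetric. Since
$(H_uz^m|z^l)=\hat u(m+l)$, the Hilbert--Schmidt norm of $H_u$ is
$\|u\|_{H^{1/2}}$. From $SS^*=I-(\cdot|1)$ we get
\begin{equation}\label{HK}
H_uf=zK_uf+(u|f),\qquad K_u^2=H_u^2-(\cdot|u)u .
\end{equation}

\begin{definition}
A \emph{triple} $(H,K,p)$ on a Hilbert space $\X\ne\{0\}$ consists of two
symmetric antilinear Hilbert--Schmidt operators and a vector, with
\[
\ker H=\{0\},\qquad K^2=H^2-(\cdot|p)p .
\]
It is \emph{regular} if no eigenvector $f$ of $H^2$ satisfies $Kf=\lambda Hf$
with $|\lambda|=1$. It is \emph{flat} if $H^2=I$ and $\|p\|=1$, which forces
$\dim\X<\infty$. Triples are considered up to unitary equivalence.
\end{definition}

For any triple, $\|Hf\|^2=\|Kf\|^2+|(p|f)|^2$. In particular, a vector
violating regularity is orthogonal to $p$. Since $H$ has dense range, this
identity also shows that $A(Hf)=Kf$ and $(Hf|e)=(p|f)$ define a linear
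contraction $A$ and a vector $e$. By symmetry of $H$ and $K$,
\begin{equation}\label{Ae}
AH=K=HA^*,\qquad He=p,\qquad \|g\|^2=\|Ag\|^2+|(g|e)|^2 .
\end{equation}
We call $\sum_{l\ge0}(A^lp|e)z^l$ the \emph{symbol} of the triple.

For $u\ne0$, the space $\X_u=(\ker H_u)^\perp$ contains $u=H_u1$ and the ranges
of $H_u$ and $K_u$. So $(H_u,K_u,u)$ restricts to a triple $\cT_u$ on $\X_u$.
Here $A$ is the restriction of $S^*$ and $e$ is the projection of $1$, so the
symbol is $u$. As $S^*$ has no eigenvalue of modulus one, $\cT_u$ is regular.

\subsection{The realization theorem}

\begin{proposition}\label{real}
For a regular triple, $A^l\to0$ strongly. The map $u\mapsto\cT_u$ is a
bijection from $H^{1/2}_+\setminus\{0\}$ onto the set of regular triples.
\end{proposition}

\begin{proof}
Since $AH^2A^*=K^2\le H^2$, the operators $A^lH^2A^{*l}$ decrease to a compact
operator $X\ge0$ with $X=AXA^*$. By \eqref{Ae},
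$(Xf|f)=\lim\|A^lHf\|^2$. So the first claim follows if $X=0$.

Suppose that $X\ne0$, and let $E=\ker(X-\|X\|)$. For $f\in E$,
\[
\|X\|\,\|f\|^2=(XA^*f|A^*f)\le\|X\|\,\|A^*f\|^2\le\|X\|\,\|f\|^2 .
\]
Thus $A^*$ maps the finite dimensional space $E$ isometrically into itself, and
has an eigenvalue $\bar\lambda$ of modulus one. As $A$ is a contraction,
$F:=\ker(A^*-\bar\lambda)=\ker(A-\lambda)$. For $f\in F$ we have
$AHf=Kf=HA^*f=\lambda Hf$. Hence $F$ is invariant under $H$, so it contains an
eigenvector of $H^2$, and this vector violates regularity.

It remains to show that a regular triple with symbol $u$ is equivalent to
$\cT_u$. Set $Wg=\sum_l(A^lg|e)z^l$. By \eqref{Ae} and the first claim,
$W:\X\to L^2_+$ is an isometry. Moreover $Wp=u$, $WA=S^*W$ and
$W^*z^m=A^{*m}e$. Therefore
\[
(WHW^*z^m|z^l)=(A^lHA^{*m}e|e)=(A^{l+m}p|e)=\hat u(l+m).
\]
So $u\in H^{1/2}_+\setminus\{0\}$ and $WHW^*=H_u$. It follows that
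$WKW^*=S^*H_u=K_u$ and $W\X=\X_u$.
\end{proof}

\begin{lemma}\label{flat}
The symbols of the regular flat triples of dimension $d+1$ are exactly the
elements of $\mathcal B_d$.
\end{lemma}

\begin{proof}
If $\Theta\in\mathcal B_d$, then $\ker H_\Theta=z\Theta L^2_+$ has codimension
$d+1$, and $H_\Theta f=\Theta\bar f$ on its orthogonal complement. So
$\cT_\Theta$ is flat. Conversely, let $\cT_\Theta$ be flat. Then
$e=H_\Theta\Theta$ has norm one and is a projection of $1$, so $e=1$. This
reads $\Pi(|\Theta|^2)=1$, that is, $|\Theta|=1$ on the circle. Since
$\Theta(z)=((I-zA)^{-1}p|e)$ is rational, it is a finite Blaschke product.
\end{proof}

\subsection{The Lax pairs}

\begin{proposition}\label{lax}
Let $u_0\in C^\infty_+\setminus\{0\}$ and $\cT_{u_0}=(H,K,p)$. Then
$\cT_{Z(t)u_0}$ is equivalent to $(e^{itH^2}H,e^{itK^2}K,p)$.
\end{proposition}

\begin{proof}
Let $u=Z(t)u_0$ and $Tf=\Pi(|u|^2f)$. Let $b$ be $u$ or $\bar zu$, so that
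$Lf=\Pi(b\bar f)$ is $H_u$ or $K_u$. The function
$g=b\,\overline{(b\bar f-Lf)}$ belongs to $L^2_+$, hence $g=\Pi g=Tf-L^2f$.
Therefore
\[
i\dot Lf=\Pi(|u|^2b\bar f)=TLf+Lg=(TL+LT-L^3)f .
\]
Let $U(t)$ be the unitary solution of $\dot U=-iTU$, $U(0)=I$. Then $u=Uu_0$.
By antilinearity, $\tilde L=U^*LU$ satisfies $\partial_t\tilde L=i\tilde L^3$
and $\partial_t(\tilde L^2)=0$. Hence $\tilde L(t)=e^{itL(0)^2}L(0)$.
\end{proof}

\section{Spectral decomposition of a triple}\label{sec3}

We now cut a regular triple into a cyclic part, which gives $\bs$, and flat
triples, which give $\bP$.

\subsection{The cyclic part}
A \emph{cyclic pair} $(Q,p)$ consists of an injective trace class operator
$Q\ge0$ and a cyclic vector $p\ne0$ such that $Q':=Q-(\cdot|p)p\ge0$. The next
lemma is standard rank one perturbation theory.

\begin{lemma}\label{cyc}
The positive eigenvalues of $Q$ and $Q'$ are simple. They can be written
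$s_1^2,s_3^2,\dots$ and $s_2^2,s_4^2,\dots$ respectively, with
$s_1>s_2>\dots>0$, and
\begin{equation}\label{prod}
1-((Q-x)^{-1}p|p)=\prod_j\frac{\sigma_j^2-x}{\rho_j^2-x},\qquad x<0 .
\end{equation}
Every strictly decreasing positive sequence $\bs$, finite or in $\ell^2$, comes
from exactly one cyclic pair up to unitary equivalence.
\end{lemma}

\begin{proof}
The vector $p$ is cyclic for $Q'$ too. So all eigenvalues of $Q$ and $Q'$ are
simple, and no eigenvector is orthogonal to $p$. If $Qf=\lambda f$ and
$Q'g=\lambda g$, then $(g|p)(p|f)=((Q-Q')g|f)=0$. Hence there is no common
eigenvalue, and the interlacing given by the min-max principle is strict. Both
sides of \eqref{prod} equal $\det((Q'-x)(Q-x)^{-1})$.

Up to equivalence, $Q=\diag(\rho_j^2)$ and $p=(\tau_j)$ with $\tau_j>0$. The
two sides of \eqref{prod} are meromorphic in $\C\setminus\{0\}$. The zeros and
poles determine $\bs$, and the residues determine the $\tau_j$. This gives
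uniqueness. For existence, expand in partial fractions:
\[
\prod_{j\le q}\frac{\sigma_j^2-x}{\rho_j^2-x}
=1-\sum_{j\le q}\frac{\tau_{j,q}^2}{\rho_j^2-x},\qquad
\tau_{j,q}^2=(\rho_j^2-\sigma_j^2)\prod_{i\le q,\ i\ne j}
\frac{\rho_j^2-\sigma_i^2}{\rho_j^2-\rho_i^2}>0 .
\]
The numbers $\tau_{j,q}$ increase with $q$, and $x=0$ gives
$\sum_j\tau_{j,q}^2/\rho_j^2\le1$. Let $\tau_j$ be their limit, or their last
value if $\bs$ is finite. Then $Q=\diag(\rho_j^2)$ and $p=(\tau_j)$ satisfy
\eqref{prod} by monotone convergence, and $Q'\ge0$ by the Cauchy--Schwarz
inequality.
\end{proof}

\subsection{The local triples}
Let $\cT=(H,K,p)$ be regular; then $p\ne0$ by Proposition \ref{real}. Let
$\X_0$ be the cyclic subspace of $H^2$ generated by $p$. It reduces $H^2$ and
$K^2$, and $H^2=K^2$ on $\X_0^\perp$. Let $\bs$ be the sequence of the cyclic
pair $(H^2|_{\X_0},p)$. Put
\[
(L_r,L_r')=(H,K)\ \text{ for odd }r,\qquad
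(L_r,L_r')=(K,H)\ \text{ for even }r .
\]
Let $G_r=\ker(L_r^2-s_r^2)$ and $G_r'=\ker(L_r'^2-s_r^2)$, and let $p_r$ be the
projection of $p$ on $G_r$. By Lemma \ref{cyc},
\[
G_r=\C p_r\oplus G_r',\qquad 0\ne p_r\in\X_0,\qquad G_r'\subset\X_0^\perp .
\]
Define $J_r=L_r/s_r$ on $G_r$. Define $J_r'=L_r'/s_r$ on $G_r'$ and
$J_r'p_r=0$. Then $\cT^{(r)}=(J_r,J_r',p_r/\|p_r\|)$ is a flat triple on $G_r$.
We write $\dim G_r=d_r+1$.

\begin{proposition}\label{glue}
The map $\cT\mapsto(\bs,(\cT^{(r)}))$ is a bijection from regular triples onto
the families made of a sequence $s_1>s_2>\dots>0$ and of regular flat triples
$\cT^{(r)}$ of dimensions $d_r+1$, with $\sum(d_r+1)s_r^2<\infty$. Moreover,
\begin{equation}\label{trace}
\operatorname{Tr}H^2=\sum_rd_rs_r^2+\sum_j\rho_j^2,\qquad
\operatorname{Tr}K^2=\sum_rd_rs_r^2+\sum_k\sigma_k^2 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $H^2$ has an eigenvalue $\lambda$ on $\X_0^\perp$ which is none of
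the $s_r^2$. Then $\ker(H^2-\lambda)=\ker(K^2-\lambda)$ is finite dimensional
and invariant under $H$ and $K$, and $H^{-1}K$ is unitary on it. An eigenvector
of $H^{-1}K$ violates regularity. Hence $\X=\X_0\oplus\bigoplus_rG_r'$, that is,
\begin{equation}\label{dec}
\X=\bigoplus_{r\text{ odd}}G_r\oplus\bigoplus_{r\text{ even}}G_r'
=\mathcal N\oplus\bigoplus_{r\text{ even}}G_r\oplus
\bigoplus_{r\text{ odd}}G_r' ,
\end{equation}
where $\mathcal N$ is the kernel of $K^2|_{\X_0}$. The operator $H$ acts
diagonally in the first decomposition, and $K$ in the second one, by $s_rJ_r$
on $G_r$, by $s_rJ_r'$ on $G_r'$, and by $0$ on $\mathcal N$. This gives
\eqref{trace}. A vector violates regularity for $\cT$ exactly when it lies in
some $G_r'$ and violates regularity for $\cT^{(r)}$. So each $\cT^{(r)}$ is
regular.

If two triples have the same data, take the unitary map between their spaces
$\X_0$ given by Lemma \ref{cyc}, and the unitary maps between their spaces
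$G_r$ given by the equivalence of the local triples. They agree on the vectors
$p_r$. So they combine into a unitary map, which is an equivalence by
\eqref{dec}.

Conversely, given the data, let $(Q,p)$ on $\X_0$ be the cyclic pair of $\bs$.
Let $p_r$ be the projection of $p$ on the eigenspace of $Q$ or $Q'$ with
eigenvalue $s_r^2$, and let $\mathcal N=\ker Q'$. Identify $p_r/\|p_r\|$ with
the distinguished vector of $\cT^{(r)}$, and call $G_r'$ its orthogonal
complement in the space $G_r$ of $\cT^{(r)}$. On
$\X=\X_0\oplus\bigoplus G_r'$, define $H$ and $K$ by the diagonal actions
described after \eqref{dec}. Then $(H^2,K^2)$ equals $(Q,Q')$ on $\X_0$ and
$(s_r^2,s_r^2)$ on $G_r'$. Thus $(H,K,p)$ is a triple with the prescribed data,
and it is regular because the $\cT^{(r)}$ are.
\end{proof}

\section{The inverse spectral transform}\label{sec4}

Given $u\in H^{1/2}_+\setminus\{0\}$, apply Proposition \ref{glue} to $\cT_u$.
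Let $\Theta_r$ be the symbol of $\cT_u^{(r)}$, and set
\begin{equation}\label{Psi}
\Psi_r(z)=\Theta_r(z)\ \text{ for odd }r,\qquad
\Psi_r(z)=\overline{\Theta_r(\bar z)}\ \text{ for even }r .
\end{equation}
By Propositions \ref{real} and \ref{glue} and Lemma \ref{flat}, the map
$u\mapsto(\bs,\bP)$ is a bijection from $H^{1/2}_+\setminus\{0\}$ onto
$\mathcal S$. We \emph{define} $u(\bs,\bP)$ by its inverse. In this section we
check properties (1)--(3) of Theorem \ref{FT}. The projection of $u$ on $G_r$
is denoted by $u_r$.

\subsection{The action on eigenspaces}

\begin{lemma}\label{schmidt}
We have $s_ru_r=\Psi_rH_uu_r$ for odd $r$, and $K_uu_r=s_r\Psi_ru_r$ for
even $r$.
\end{lemma}

\begin{proof}
Write $\cT_u^{(r)}=(J,J',p)$. Its contraction is $A=J'J$, with $A^*=JJ'$, and
$e=Jp$. By \eqref{HK}, $H_uf=zK_uf$ for $f\in G_r'$. Let $g\in G_r$.

If $r$ is odd, write $g=(g|e)e+Jf$ with $f\in G_r'$. Then $Jf=zJ'f=zAg$.
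Iterating, we find $g=e\sum_l(A^lg|e)z^l$. For $g=p$ this is $p=\Theta_rJp$.

If $r$ is even, write $g=(g|p)p+J'f$ with $f=J'g\in G_r'$. Then
$J'f=zJf=zA^*g$. Iterating, we find $g=p\sum_l(g|A^lp)z^l$. For $g=e$ this is
$Jp=\Psi_rp$.
\end{proof}

\subsection{The explicit formula}\label{explicit}
Let $n=2q$ or $n=2q-1$, so that $\dim\X_0=q$. In the second case, let $u_{2q}$
be the projection of $u$ on $\mathcal N$. The norms $\tau_j=\|u_{2j-1}\|$ and
$\kappa_k=\|u_{2k}\|$ are positive and depend only on $\bs$. Pairing
$(H_u^2-K_u^2)u_{2k}=\kappa_k^2u$ with $u_{2j-1}$, we see that the orthonormal
bases $(u_{2j-1}/\tau_j)$ and $(u_{2k}/\kappa_k)$ of $\X_0$ are related by the
real orthogonal matrix
\[
O=\Big(\frac{\tau_j\kappa_k}{\rho_j^2-\sigma_k^2}\Big)_{j,k};
\qquad\text{thus}\quad
u_{2j-1}=\tau_j^2\sum_k\frac{u_{2k}}{\rho_j^2-\sigma_k^2}.
\]
By Lemma \ref{schmidt} and \eqref{HK},
$\rho_ju_{2j-1}=\Psi_{2j-1}(zK_uu_{2j-1}+\tau_j^2)$. Inserting the last
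expansion and $K_uu_{2k}=\sigma_k\Psi_{2k}u_{2k}$, we get
\[
\mathscr C(z)\,(u_{2k}(z))_k=(\Psi_{2j-1}(z))_j .
\]
Since $u=\sum_ku_{2k}$, formula \eqref{formula} follows once $\mathscr C(z)$ is
known to be invertible.

Set $R=\diag(\rho_j)$, $R'=\diag(\sigma_k)$, $D=\diag(\Psi_{2j-1})$ and
$D'=\diag(\Psi_{2k})$. If all the $\Psi_r$ are constant, then $\X_u=\X_0$. In
the basis $(u_{2j-1}/\tau_j)$, Lemma \ref{schmidt} then gives
\begin{equation}\label{const}
Hx=R\bar D\bar x,\qquad Kx=OD'R'O^{T}\bar x,\qquad A=OD'R'O^TR^{-1}D .
\end{equation}
In particular $R'O^TR^{-1}$ is a contraction. For general $\bP$,
\[
\diag(\tau_j)\,\mathscr C(z)\diag(\kappa_k)=(I-zM(z))RO,\qquad
M(z)=D(z)OD'(z)R'O^TR^{-1}.
\]
Since $\|M(z)\|\le1$, this matrix is invertible for $|z|<1$. If $|z|=1$, the
numbers $\Psi_r(z)$ are unimodular, and $M(z)$ is similar to the matrix $A$ in
\eqref{const} for these constant data. Its powers tend to zero by Proposition
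\ref{real}, so $I-zM(z)$ is again invertible. This proves (1). Note that
$u(\bs,\bP)\in C^\infty_+$ whenever $n<\infty$.

\subsection{Continuity}

\begin{lemma}\label{weak}
Let $u^m=u(\bs^m,\bP^m)$ converge weakly to $u$ in $H^{1/2}_+$. Assume that
$\bs^m\to\bs$ in $\ell^2$, where $\bs$ is a finite or infinite strictly
decreasing positive sequence. Then $u=u(\bs,\bP)$, where $\Psi_r$ is the
locally uniform limit of $\Psi_r^m$ in $\D$ whenever $s_r>0$.
\end{lemma}

\begin{proof}
We have $u^m\to u$ in $L^2$, and the bounded sequences $H_{u^m}$, $K_{u^m}$
converge strongly to $H_u$, $K_u$. Hence
$\chi(H_{u^m}^2)u^m\to\chi(H_u^2)u$ for every continuous $\chi$ on
$[0,\infty)$, and likewise for $K$. Taking $\chi(y)=(y-x)^{-1}$, we pass to the
limit in \eqref{prod}. So $u\ne0$, and its sequence is $\bs$. Next take $\chi$
equal to $1$ near $s_r^2$, with small support. This gives $u_r^m\to u_r$ in
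$L^2$. By Lemma \ref{schmidt}, $\Psi_r^m\to\Psi_r$ outside a discrete subset of
$\D$, hence locally uniformly by Vitali's theorem.
\end{proof}

Suppose that $(\bs^m,\bP^m)$ converges to $(\bs,\bP)$ in $\mathcal S_\bd$, or
is the sequence of truncations of $(\bs,\bP)$. By \eqref{trace},
$\|u^m\|_{H^{1/2}}\to\|u(\bs,\bP)\|_{H^{1/2}}$. By Lemma \ref{weak},
$u(\bs,\bP)$ is the only weak cluster point of $(u^m)$. So the convergence is
strong. This proves (2) and half of (3).

Conversely, let $u^m\to u$ strongly, within the image of $\mathcal S_\bd$. By
\eqref{dec}, $s_r$ is a singular value of $H_u$ or $K_u$ whose position in the
decreasing list depends only on $r$ and $\bd$. Hence $s_r^m\to s_r$. By
\eqref{trace}, $\sum(2d_r+1)(s_r^m)^2\to\sum(2d_r+1)s_r^2$, so $\bs^m\to\bs$ in
the weighted norm. Lemma \ref{weak} gives $\Psi_r^m\to\Psi_r$, and (3) is
proved.

\section{The evolution law and almost periodicity}\label{sec5}

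We first finish the proof of Theorem \ref{FT}. Let $u_0=u(\bs,\bP)$ be smooth,
with triple $(H,K,p)$. The operators $e^{itH^2}H$ and $e^{itK^2}K$ of
Proposition \ref{lax} have squares $H^2$ and $K^2$. So $\bs$, $G_r$ and $p_r$
do not change, while $J_r$ and $J_r'$ are multiplied by $e^{its_r^2}$. For the
local triple, $A$ is unchanged and $e$ is multiplied by $e^{its_r^2}$. Hence
$\Theta_r$ is multiplied by $e^{-its_r^2}$. In view of \eqref{Psi}, this is
property (4). It applies in particular when $n<\infty$, and it extends to
$n=\infty$ by (2) and the continuity of $Z(t)$.

Next we prove Theorem \ref{dyn}(1); we may assume that $u_0=u(\bs,\bP)\ne0$.
We have
\begin{equation}\label{torus}
Z(t)u_0=F(\gamma(t)),\qquad F(\zeta)=u(\bs,(\zeta_r\Psi_r)),\qquad
\gamma(t)=(e^{i(-1)^rs_r^2t})_r .
\end{equation}
Here $\gamma$ is a one parameter subgroup of the compact group
$(\mathbb S^1)^n$, $n\le\infty$. By (3), $F$ is uniformly continuous on this
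group. So the time translates of $F\circ\gamma$ are relatively compact for
uniform convergence, which is Bochner's criterion for almost periodicity.

\section{Instability and generic growth of Sobolev norms}\label{sec6}

In this section we state a quantitative instability theorem, deduce Theorem
\ref{dyn}(2) from it, and then prove it. Let $\mathcal D$ be the set of
functions $u(\bs,\bP)$ with $n$ finite and even and all the $\Psi_r$ constant.

\begin{theorem}\label{inst}
Let $v\in\mathcal D$ and let $k\ge1$ be an integer. For every large perfect
square $N$ there is $v_N\in\mathcal D$ such that
\[
\|v_N-v\|_{C^k}\le\frac CN,\qquad
\|Z(N^{12k+11})v_N\|_{H^s}\ge e^{c_s\sqrt N}.
\]
Here $C$ depends on $v$ and $k$. The second bound holds for each $s>\frac12$,
with some $c_s>0$, as soon as $N$ is large enough.
\end{theorem}

\subsection{From instability to genericity}

\begin{lemma}\label{dense}
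The set $\mathcal D$ is dense in $C^\infty_+$.
\end{lemma}

\begin{proof}
If $u$ is a polynomial of degree $d\ge1$, then $\X_u$ is the space of
polynomials of degree at most $d$. All the $d_r$ vanish if $\X_0=\X_u$, that
is, if $\det(u,H_u^2u,\dots,H_u^{2d}u)\ne0$. This determinant is a polynomial
in the real and imaginary parts of the coefficients of $u$. It does not vanish
for $u=z^{d-1}+z^d$, an example taken from \cite{GG1}. Indeed, the matrix of
$H_u^2$ is then tridiagonal with ones next to the diagonal, so $1$ is cyclic,
and so is $u=H_u1$. Hence the polynomials with all $d_r=0$ are dense. If
$n=2q-1$, append a small $s_{2q}>0$ and $\Psi_{2q}=1$. By Theorem \ref{FT}(1),
this changes $u$ little in $C^\infty_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyn}(2)]
Fix a distance defining the topology of $C^\infty_+$. For integers $M\ge1$, set
\begin{align*}
\mathcal O_M&=\{u:\ \|Z(t)u\|_{H^{1/2+1/M}}>M\phi(t)^M\text{ for some }t>M\},\\
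\mathcal R_M&=\{u:\ \operatorname{dist}(Z(t)u,u)<1/M\text{ for some }t>M\}.
\end{align*}
These sets are open in $C^\infty_+$, and the set in the theorem is exactly
$\bigcap_M(\mathcal O_M\cap\mathcal R_M)$.

For $u_0\in\mathcal D$, the map $F$ in \eqref{torus} is continuous into
$C^\infty_+$ by Theorem \ref{FT}(1). By compactness of the group, $\gamma(t)$
comes arbitrarily close to the identity at arbitrarily large times. So
$\mathcal D\subset\mathcal R_M$. Next, every neighborhood of $v\in\mathcal D$
contains the smooth functions of some $C^k$ ball around $v$. For this $k$ we
have $\log\phi(N^{12k+11})=o(\sqrt N)$, so Theorem \ref{inst} gives a point of
$\mathcal O_M$ in the neighborhood. By Lemma \ref{dense}, all the sets
$\mathcal O_M$ and $\mathcal R_M$ are dense, and Baire's theorem applies.
\end{proof}

\subsection{Construction of the data}
Let $v=u(\bs,\bP)\in\mathcal D$, with $n=2q$. Below, $N$ is large and the
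implicit constants depend only on $v$ and $k$. Set
\[
\eta=N^{-6},\qquad \delta=N^{-6k-2},\qquad
t=\frac N{\eta\delta^2}=N^{12k+11},\qquad \omega=e^{2\pi i/N}.
\]
Put $a_r=s_r^2$ for $r\le2q$, and keep the corresponding $\Psi_r$. For
$1\le j\le N$, put
\[
a_{2q+2j-1}=\delta^2\Big(3-\frac jN\Big),\quad
a_{2q+2j}=\delta^2\Big(3-\frac jN-\eta\Big),\quad
\Psi_{2q+2j-1}=1,\quad \Psi_{2q+2j}=\omega^j .
\]
For each $r\le2q+2N$, choose $\tilde s_r>0$ such that
\[
a_r\le\tilde s_r^2<a_r+\frac{2\pi}t,\qquad
e^{i(-1)^r\tilde s_r^2t}\,\Psi_r=1 .
\]
Since $1/t=\eta\delta^2/N$, the sequence $\tilde\bs$ is strictly decreasing. We
define $v_N=u(\tilde\bs,(\Psi_r)_{r\le2q+2N})$. By Theorem \ref{FT}(4),
\begin{equation}\label{aligned}
Z(t)v_N=u(\tilde\bs,\one).
\end{equation}

We now estimate $v_N-v$ on the disc $|z|\le1+\eta/32$. Write the matrix of
$v_N$ in blocks of sizes $q$ and $N$,
\[
\mathscr C(z)=\begin{pmatrix}\mathscr E&\mathscr A\\
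\mathscr B&\mathscr G\end{pmatrix}.
\]
Then $\mathscr E=\mathscr C_v+O(1/t)$, where the matrix $\mathscr C_v$ of $v$
has a bounded inverse near $\overline\D$. The entries of $\mathscr A$ and
$\mathscr B$ are bounded, so these blocks have norm $O(\sqrt N)$.

We claim that $\|\mathscr G^{-1}\|=O(\delta)$. The numbers
$\tilde\rho_j=\tilde s_{2q+2j-1}$ and $\tilde\sigma_j=\tilde s_{2q+2j}$ lie in
$[\delta,2\delta]$ and satisfy
\[
\tfrac12\eta\delta^2\le\tilde\rho_j^2-\tilde\sigma_j^2\le2\eta\delta^2,\qquad
|\tilde\rho_j^2-\tilde\sigma_l^2|\ge\frac{\delta^2}{2N}\quad(j\ne l).
\]
So the entries $g_{jl}$ of $\mathscr G$ satisfy
\[
|g_{jl}|\le\frac{12N}\delta\quad(j\ne l),\qquad
|g_{jj}|=\frac{\tilde\sigma_j|z-z_j|}{\tilde\rho_j^2-\tilde\sigma_j^2}
\ge\frac{|z-z_j|}{2\eta\delta},\qquad
z_j:=\frac{\tilde\rho_j}{\tilde\sigma_j}\,\omega^{-j}.
\]
Since $|z_j|\ge1+\eta/16$, we have $|g_{jj}|\ge1/(64\delta)$ for every $j$.
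Since $|z_j-z_l|\ge4/N$ for $j\ne l$, at most one $z_j$ is at distance less
than $2/N$ from $z$. For all the other indices, $|g_{jj}|\ge N^5/\delta$.
Consequently
\[
|g_{jl}|\le96\,N^{-3/2}\,|g_{jj}|^{1/2}|g_{ll}|^{1/2}\qquad(j\ne l).
\]
If $\Delta$ is a diagonal matrix with $\Delta_{jj}^2=g_{jj}$, this gives
$\|\Delta^{-1}\mathscr G\Delta^{-1}-I\|\le96N^{-1/2}$. As
$\|\Delta^{-1}\|^2\le64\delta$, the claim follows.

By \eqref{formula}, $v_N=\langle X,\one\rangle+\langle Y,\one\rangle$, where
$\mathscr EX+\mathscr AY=\psi:=(\Psi_{2j-1})_{j\le q}$ and
$\mathscr BX+\mathscr GY=\one$. Eliminating $Y$, we obtain
\[
(\mathscr E-\mathscr A\mathscr G^{-1}\mathscr B)X
=\psi-\mathscr A\mathscr G^{-1}\one,\qquad
Y=\mathscr G^{-1}(\one-\mathscr BX).
\]
Hence the system is invertible, with $X=\mathscr C_v^{-1}\psi+O(N\delta)$ and
$\|Y\|=O(\sqrt N\delta)$. Thus $v_N-v$ is holomorphic and $O(N\delta)$ on the
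disc $|z|\le1+\eta/32$. Cauchy's inequalities give
\[
\|v_N-v\|_{C^k}=O(N\delta\eta^{-k})=O(1/N),
\]
which is the first bound of Theorem \ref{inst}.

\subsection{The norm at the time of alignment}

\begin{lemma}\label{pos}
Let $s>\frac12$ and $0<\beta<\min(1,s-\frac12)$. If $n<\infty$ and
$w=u(\bs,\one)$, then for every integer $m\ge1$,
\[
\rho_{m^2+1}\le C_{s,\beta}\,2^{-\beta m}\,\|w\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Use \eqref{const} with $D=D'=I$. Then $p=\tau:=(\tau_j)$, $e=R^{-1}\tau$, and
\[
\tilde A:=R^{-1/2}AR^{1/2}=R^{-1/2}OR'O^TR^{-1/2}
\]
is symmetric and nonnegative. Its powers tend to zero, so its spectrum lies in
$[0,1)$. Therefore
\[
\hat w(l)=(A^lp|e)=(\tilde A^lR^{-1/2}\tau|R^{-1/2}\tau)=\int x^l\,d\mu(x)
\]
for a positive measure $\mu$ with finite support in $[0,1)$. Equivalently,
$(H_wf|g)=\int\overline{f(x)g(x)}\,d\mu(x)$.

Let $x_j=1-2^{-j}$, and consider the Blaschke product of degree $m^2$
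\[
B(z)=\prod_{j=0}^{m-1}\Big(\frac{z-x_j}{1-x_jz}\Big)^m .
\]
For $x_j\le x\le x_{j+1}$ we have
$0\le\frac{x-x_j}{1-x_jx}\le\frac{x-x_j}{1-x_j}\le\frac12$. So $|B|\le2^{-m}$
on $[0,1-2^{-m}]$, and hence
\[
|B(x)|(1-x)^\beta\le2^{-\beta m}\quad\text{on }[0,1).
\]
The space $BL^2_+$ has codimension $m^2$, and
$|f(x)|\le\|f\|(1-x)^{-1/2}$ for $f\in L^2_+$. By the min-max principle,
\[
\rho_{m^2+1}\le\sup_{\|f\|=\|g\|=1}|(H_w(Bf)|g)|
\le\int\frac{|B(x)|}{1-x}\,d\mu
\le2^{-\beta m}\int\frac{d\mu}{(1-x)^{1+\beta}} .
\]
The last integral equals
$\sum_l\binom{l+\beta}{l}\hat w(l)\le C\sum_l(l+1)^\beta\hat w(l)$. Since
$s-\beta>\frac12$, the Cauchy--Schwarz inequality bounds it by
$C_{s,\beta}\|w\|_{H^s}$.
\end{proof}

Apply Lemma \ref{pos} to \eqref{aligned}, with $m=\sqrt N$. The sequence
$\tilde\bs$ has $q+N\ge m^2+1$ terms of odd index, all at least $\delta$.
Therefore
\[
\|Z(t)v_N\|_{H^s}\ge C_{s,\beta}^{-1}\,N^{-6k-2}\,2^{\beta\sqrt N}.
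\]
This is the second bound of Theorem \ref{inst}, and the proof of Theorem
\ref{dyn} is complete.

\end{document}
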